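\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\SX}{\mathbb X}
\newcommand{\SN}{\mathbb N}
\newcommand{\SK}{\mathbb K}
\newcommand{\be}{\mathbf e}
\newcommand{\bone}{\mathbf 1}
\newcommand{\LN}{\mathbf L_N}
\newcommand{\tLN}{\widetilde{\mathbf L}_N}
\newcommand{\OT}{\overline T}
\newcommand{\Dt}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lebesgue-type inequalities without embeddings]
{Lebesgue-type inequalities for the greedy algorithm without embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bern\'a, Blasco, Garrig\'os, Hern\'andez and Oikhberg bounded the Lebesgue
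constants of a biorthogonal system, and of its dual, in terms of the two upper
democracy functions. We give a short proof of their theorem, with the same
constants. All the bounds follow from one scalar inequality, in which a vector
and a functional play symmetric roles. One test computation shows that all of
them are attained.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $(\SX,\|\cdot\|)$ be a Banach space over $\SK=\mathbb R$ or $\mathbb C$,
with dual $(\SX^*,\|\cdot\|_*)$. We fix a system
$\{\be_n,\be_n^*\}_{n=1}^\infty\subset\SX\times\SX^*$ that is biorthogonal
($\be_n^*(\be_m)=\delta_{n,m}$), complete (the span of the $\be_n$ is dense)
and seminormalized (the norms $\|\be_n\|$, $\|\be_n^*\|_*$ are bounded above
and away from $0$). For $x\in\SX$, $f\in\SX^*$ and a finite set $A\subset\SN$
we write
\[
x_n=\be_n^*(x),\quad f_n=f(\be_n),\quad
P_Ax=\sum_{n\in A}x_n\be_n,\quad P_A^*f=\sum_{n\in A}f_n\be_n^*.
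\]

A set $\Ga\subset\SN$ is a \textbf{greedy set} of order $N$ for $x$ if
$|\Ga|=N$ and $|x_n|\le|x_m|$ whenever $n\notin\Ga$ and $m\in\Ga$. The greedy
algorithm approximates $x$ by $P_\Ga x$, and its error is compared with
\[
\sigma_N(x)=\inf_{|B|\le N,\ c_n\in\SK}\Big\|x-\sum_{n\in B}c_n\be_n\Big\|
\quad\text{and}\quad
\widetilde\sigma_N(x)=\inf_{|B|\le N}\|x-P_Bx\|.
\]
The \textbf{Lebesgue constants} $\LN$ and $\tLN$ are the least numbers for
which
\[
\|x-P_\Ga x\|\le\LN\,\sigma_N(x)\quad\text{and}\quad
\|x-P_\Ga x\|\le\tLN\,\widetilde\sigma_N(x)
\]
hold for every $x$ and each of its greedy sets $\Ga$ of order $N$. The
\textbf{conditionality constant} is $K_N=\sup_{|A|\le N}\|P_A\|$. We denote by
$\LN^*$, $\tLN^*$, $K_N^*$ the same quantities for the system $\{\be_n^*\}$ in
its closed span $\widehat\SX\subset\SX^*$, where the coefficient functionals
are $f\mapsto f_n$.

Konyagin and Temlyakov \cite{KT} characterized the bases with bounded $\LN$ as
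the unconditional democratic ones. For an arbitrary system there is the
elementary bound $\LN\le1+3N\sup_{m,n}\|\be_m\|\|\be_n^*\|_*$, which Oswald
\cite{Osw} showed to be sharp; see also \cite{BBG}. Bern\'a, Blasco,
Garrig\'os, Hern\'andez and Oikhberg \cite{BBGHO} refined this bound by means
of the \emph{upper democracy functions}
\[
D(j)=\sup_{|A|=j,\ |\e_n|=1}\Big\|\sum_{n\in A}\e_n\be_n\Big\|,\qquad
D^*(j)=\sup_{|A|=j,\ |\e_n|=1}\Big\|\sum_{n\in A}\e_n\be_n^*\Big\|_*.
\]
Later, Albiac, Ansorena and Bern\'a bounded $\LN$ through the bidemocracy
parameters \cite[Theorem 2.3]{AAB1}, and determined its order of growth
through the squeeze symmetry parameters \cite{AAB2}. Those two results also
involve the conditionality constants, whereas the theorem of \cite{BBGHO} uses
only $D$ and $D^*$.

To state it, put $\Dt\eta(j)=\eta(j)-\eta(j-1)$ for a sequence $\eta$, with
$\eta(0)=0$, and call $\eta$ \emph{concave} if $\{\Dt\eta(j)\}_{j\ge1}$ is
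non-increasing. Define
\begin{gather*}
S_N=\sum_{j=1}^N\Dt D(j)\,\Dt D^*(j),\qquad
T_N(\eta_1,\eta_2)=\sum_{j=1}^N\frac{\eta_1(j)}{j}\,\Dt\eta_2(j),\\
\OT_N=\min\{T_N(D,D^*),\,T_N(D^*,D)\}.
\end{gather*}

\begin{theorem}\label{main}
For every seminormalized complete biorthogonal system and every $N\ge1$, we
have $S_N\le\OT_N$, and the inequalities
\begin{equation}\label{bounds}
K_N,K_N^*\le C_N,\qquad \LN,\LN^*\le1+3C_N,\qquad \tLN,\tLN^*\le1+2C_N
\end{equation}
hold with $C_N=\OT_N$. If $D$ or $D^*$ is concave, they also hold with
$C_N=S_N$. There is a system, with $D$ and $D^*$ concave, for which all these
inequalities are equalities for every $N$.
\end{theorem}

This is \cite[Theorem 1.1]{BBGHO}, with one small addition. There, concavity
of $D$ is assumed for the unstarred constants and concavity of $D^*$ for the
starred ones. Here either assumption serves for all six.

The proof in \cite{BBGHO} first embeds a weighted Lorentz space into $\SX$,
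and $\SX$ into a weighted Marcinkiewicz space. Composing the embeddings gives
the bounds with $S_N$. The two halves of $\OT_N$ are then reached by different
arguments, one of which replaces $D$ by an auxiliary concave weight. For
optimality, the unstarred constants of the difference basis are computed, and
the starred ones are taken from \cite{BBG}.

We instead apply a functional to the greedy error before estimating anything.
What remains is three sums of the same form, each bounded by
Lemma \ref{key} below. That lemma is symmetric in the vector and the
functional, so one argument gives both halves of $\OT_N$ and covers the dual
system. No sequence spaces or auxiliary weights appear. Our example has the
same symmetry, which halves the proof of optimality. The only result used
without proof is the Hahn--Banach formula
$\|x\|=\sup_{\|f\|_*\le1}|f(x)|$.

The contribution is this arrangement; the ingredients are known. The steps of
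Lemma \ref{key} are finite scalar counterparts of the embeddings in
\cite[Theorems 1.2 and 1.3]{BBGHO} and of the duality discussed in
\cite[\S2.6]{BBGHO}. The splitting of the greedy error is the usual one
\cite{KT,BBG,BBGHO}, and the example renorms the summing basis used in
\cite[\S5.1]{BBG}.

Section \ref{prelim} records two elementary facts. The inequalities of
Theorem \ref{main} are proved in Section \ref{proof}, and the equalities in
Section \ref{example}.

\section{Preliminaries}\label{prelim}

\subsection{Democracy functions}
The maximum of $|f(\sum_{n\in A}\e_n\be_n)|$ over the signs $\e_n$ is
$\sum_{n\in A}|f_n|$. This and the analogous identity for $x$ give
\begin{equation}\label{dual}
D(j)=\sup_{|A|=j,\ \|f\|_*\le1}\ \sum_{n\in A}|f_n|,\qquad
D^*(j)=\sup_{|A|=j,\ \|x\|\le1}\ \sum_{n\in A}|x_n|.
\end{equation}
Adding an index to $A$ shows that $D$ is non-decreasing. In any of the sums
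for $D(j)$, the smallest term is at most $D(j)/j$ and the others add up to at
most $D(j-1)$. The same is true of $D^*$, so we recover the known inequalities
(cf.\ \cite[Lemma 2.1]{BBGHO})
\begin{equation}\label{incr}
0\le\Dt D(j)\le\frac{D(j)}j,\qquad 0\le\Dt D^*(j)\le\frac{D^*(j)}j.
\end{equation}
Comparing term by term, we get $S_N\le\OT_N$.

\subsection{Abel summation}
Suppose that $w_1\ge\dots\ge w_N\ge w_{N+1}=0$ and that
$u_1+\dots+u_j\le\eta(j)$ for $1\le j\le N$. Summing by parts gives the
discrete form of Hardy's lemma:
\begin{equation}\label{abel}
\begin{split}
\sum_{j=1}^Nw_ju_j&=\sum_{j=1}^N(w_j-w_{j+1})(u_1+\dots+u_j)\\
&\le\sum_{j=1}^N(w_j-w_{j+1})\,\eta(j)=\sum_{j=1}^Nw_j\,\Dt\eta(j).
\end{split}
\end{equation}

\section{Proof of the inequalities in Theorem \ref{main}}\label{proof}

In this section $C_N=\OT_N$, or else $C_N=S_N$ and one of $D$, $D^*$ is
concave.

\subsection{A bilinear inequality}

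\begin{lemma}\label{key}
Let $k\le N$, and let $m_1,\dots,m_k$ and $n_1,\dots,n_k$ be two lists of
indices, neither of which has repetitions. Then
\[
\sum_{j=1}^k|x_{m_j}|\,|f_{n_j}|\le C_N\,\|x\|\,\|f\|_*,\qquad
x\in\SX,\ f\in\SX^*.
\]
\end{lemma}

\begin{proof}
We may assume that $\|x\|=\|f\|_*=1$ and, by lengthening the lists, that
$k=N$. Put $a_j=|x_{m_j}|$ and $b_j=|f_{n_j}|$. By \eqref{dual}, any $j$ of
the $a$'s add up to at most $D^*(j)$, and any $j$ of the $b$'s to at most
$D(j)$. Number the pairs $(a_j,b_j)$ so that $b_1\ge\dots\ge b_N$. Then
\eqref{abel}, with $w=b$, $u=a$ and $\eta=D^*$, gives
\[
\sum_{j=1}^Na_jb_j\le\sum_{j=1}^Nb_j\,\Dt D^*(j).
\]
Since $jb_j\le b_1+\dots+b_j\le D(j)$ and $\Dt D^*\ge0$, the right-hand side
is at most $T_N(D,D^*)$. If $D^*$ is concave, it is also at most $S_N$, by
\eqref{abel} with $w=\Dt D^*$, $u=b$ and $\eta=D$. Interchanging $(a,D^*)$
with $(b,D)$ gives the bound $T_N(D^*,D)$, and the bound $S_N$ when $D$ is
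concave.
\end{proof}

\subsection{Estimates for $K_N$ and $K_N^*$}
We have $f(P_Ax)=(P_A^*f)(x)=\sum_{n\in A}x_nf_n$. So Lemma \ref{key} gives
$K_N,K_N^*\le C_N$.

\subsection{Estimates for $\LN$ and $\tLN$}\label{leb}
Let $\Ga$ be a greedy set of order $N$ for $x$, and let
$y=x-\sum_{n\in B}c_n\be_n$ with $|B|\le N$. Put $E=B\setminus\Ga$. Since
$(I-P_\Ga)(x-y)=P_E(x-y)$,
\begin{equation}\label{split}
x-P_\Ga x=y-P_\Ga y-P_Ey+P_Ex.
\end{equation}
As $|B|\le|\Ga|$, there is an injection $\pi\colon E\to\Ga\setminus B$. For
$n\in E$ we have $|x_n|\le|x_{\pi(n)}|=|y_{\pi(n)}|$, because $\Ga$ is greedy
and $\pi(n)\notin B$. Applying to \eqref{split} a functional with
$\|f\|_*\le1$, we obtain
\begin{equation}\label{three}
|f(x-P_\Ga x)|\le\|y\|+\sum_{n\in\Ga}|y_n||f_n|+\sum_{n\in E}|y_n||f_n|
+\sum_{n\in E}|y_{\pi(n)}||f_n|.
\end{equation}
By Lemma \ref{key}, each of the three sums is at most $C_N\|y\|$. Hence
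$\LN\le1+3C_N$. If $y=x-P_Bx$, then $y_n=0$ on $E$ and the middle sum
vanishes. Hence $\tLN\le1+2C_N$.

\subsection{Estimates for $\LN^*$ and $\tLN^*$}
Exchange vectors and functionals in \S\ref{leb}. That is, let $\Ga$ be a
greedy set of order $N$ for $f\in\widehat\SX$, let
$g=f-\sum_{n\in B}c_n\be_n^*$, and evaluate $f-P_\Ga^*f$ at a vector $x$ with
$\|x\|\le1$. This gives \eqref{three} with $g$ in place of $y$ and with $f$
and $x$ interchanged. Lemma \ref{key} again bounds each sum, by $C_N\|g\|_*$,
and the middle sum vanishes if $g=f-P_B^*f$. This completes the proof of
\eqref{bounds}. \qed

\begin{remark}
The proof of Lemma \ref{key} uses only that $D$ and $D^*$ are non-decreasing
upper bounds for the sums in \eqref{dual}. So \eqref{bounds} remains true when
$D$ and $D^*$ are replaced by any non-decreasing majorants. This includes the
bounds for $K_N$, $\LN$ and $\tLN$ in \cite[Lemmas 5.1--5.3]{BBGHO}, without
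the quasi-concavity assumed there.
\end{remark}

\section{An example of optimality}\label{example}

Let $\SX$ be the completion of the finitely supported sequences, real or
complex, under the norm
\[
\|x\|=\sup_{k\le m}\Big|\sum_{n=k}^mx_n\Big|,
\]
and let $\{\be_n,\be_n^*\}$ be the unit vectors and the coordinate
functionals. Clearly $\|\be_n\|=\|\be_n^*\|_*=1$, and
\begin{equation}\label{sym}
\Big\|\sum_{n=1}^m(-1)^{n+1}\be_n\Big\|\le1,\qquad
\Big\|\sum_{n=1}^m\be_n^*\Big\|_*\le1,\qquad m\ge1.
\end{equation}
The triangle inequality gives $D(j),D^*(j)\le j$. Inserting the functional and
the vector of \eqref{sym} into \eqref{dual} gives $D(j)=D^*(j)=j$. Thus $D$
and $D^*$ are concave, and $S_N=\OT_N=N$. The last assertion of
Theorem \ref{main} is therefore a consequence of the following.

\begin{proposition}
For this system and every $N\ge1$,
\[
K_N=K_N^*=N,\qquad \LN=\LN^*=1+3N,\qquad \tLN=\tLN^*=1+2N.
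\]
\end{proposition}

\begin{proof}
By \eqref{bounds}, only the lower bounds are needed. Write
$\bone_A=\sum_{n\in A}\be_n$, and let
\[
y=\sum_{n=1}^{4N+1}(-1)^{n+1}\be_n,\qquad f=\sum_{n=1}^{5N+1}\be_n^*,\qquad
\Ga=\{2,4,\dots,2N\}.
\]
Then $\|y\|,\|f\|_*\le1$, $f(y)=1$ and $P_\Ga y=-\bone_\Ga$. In particular
$K_N\ge|f(P_\Ga y)|=N$. Next consider the $N$-element sets
\[
B_1=\{4N+2,4N+3,\dots,5N+1\},\qquad B_2=\{2N+2,2N+4,\dots,4N\},
\]
and put $x=y+t\bone_{B_t}$, where $t=1$ or $2$. In both cases the coefficients
of $x$ lie in $\{0,1,-1\}$ and equal $-1$ on $\Ga$. So $\Ga$ is a greedy set
for $x$, and
\[
\|x-P_\Ga x\|\ge f(y+t\bone_{B_t}+\bone_\Ga)=1+(t+1)N.
\]
For $t=2$ we have $\sigma_N(x)\le\|y\|\le1$, whence $\LN\ge1+3N$. For $t=1$ we
have $y=x-P_{B_1}x$, so $\widetilde\sigma_N(x)\le1$ and $\tLN\ge1+2N$.

These lower bounds used only biorthogonality and \eqref{sym}. Now \eqref{sym}
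also holds for the system $\{(-1)^{n+1}\be_n^*\}$ in $\widehat\SX$, whose
coefficient functionals are the evaluations at $(-1)^{n+1}\be_n$: the two sums
in \eqref{sym} simply change places. Changing the signs of the elements of a
system does not alter its projections, greedy sets or approximation errors.
Hence the same lower bounds hold for $K_N^*$, $\LN^*$ and $\tLN^*$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AAB1}
\textsc{F. Albiac, J.L. Ansorena, P.M. Bern\'a},
\emph{Asymptotic greediness of the Haar system in the spaces $L_p[0,1]$,
$1<p<\infty$}, arXiv:1805.01528.

\bibitem{AAB2}
\textsc{F. Albiac, J.L. Ansorena, P.M. Bern\'a},
\emph{New parameters and Lebesgue-type estimates in greedy approximation},
arXiv:2104.10912.

\bibitem{BBG}
\textsc{P.M. Bern\'a, O. Blasco, G. Garrig\'os},
\emph{Lebesgue inequalities for the greedy algorithm in general bases},
Rev. Mat. Complut. \textbf{30} (2017), 369--392.

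\bibitem{BBGHO}
\textsc{P.M. Bern\'a, O. Blasco, G. Garrig\'os, E. Hern\'andez, T. Oikhberg},
\emph{Embeddings and Lebesgue-type inequalities for the greedy algorithm in
Banach spaces}, arXiv:1707.07513. Numbering refers to the version of July 2017.

\bibitem{KT}
\textsc{S.V. Konyagin, V.N. Temlyakov},
\emph{A remark on greedy approximation in Banach spaces},
East J. Approx. \textbf{5} (1999), 365--379.

\bibitem{Osw}
\textsc{P. Oswald},
\emph{Greedy algorithms and best $m$-term approximation with respect to
biorthogonal systems}, J. Fourier Anal. Appl. \textbf{7} (2001), 325--341.

\end{thebibliography}

\end{document}
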